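\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm, bottom=2.8cm, left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\MinA}{MinA}

\title[Stability of Warped Tori]{A Short Proof of Stability for Warped Tori
with Almost Non-negative Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Hernandez-Vazquez, Parise, Payne and Wang showed that singly and doubly
warped $3$-tori with scalar curvature $R_j\ge-\frac1j$, bounded size and no
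small closed minimal surfaces subconverge to a flat torus in the uniform,
Gromov-Hausdorff (GH) and Sormani-Wenger Intrinsic Flat (SWIF) senses. We give
a short proof under the same hypotheses. It uses the heat kernel of the flat
torus, an average over parallel segments and an affine homotopy, and it quotes
no convergence theorem for Riemannian manifolds.
\end{abstract}
\maketitle

\section*{Introduction}

By the Scalar Torus Rigidity Theorem of Schoen and Yau \cite{SY} and of Gromov
and Lawson \cite{GL}, the only metrics of non-negative scalar curvature on a
torus are the flat ones. Gromov asked in what sense this theorem is stable
\cite{Gro}, and Sormani proposed the following answer \cite{Sor}. We write
$R_j$ for the scalar curvature of $M_j$ and $\MinA(M_j)$ for the infimum of the
areas of its closed minimal surfaces.

\begin{conjecture}\label{conj}
If the Riemannian tori $M_j=(\T^3,g_j)$ satisfy
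\[
R_j\ge-\frac1j,\qquad \Vol(M_j)\le V_0,\qquad \Diam(M_j)\le D_0,\qquad
\MinA(M_j)\ge A_0>0,
\]
then some subsequence has a flat torus as its SWIF limit.
\end{conjecture}

Kazaras and Xu have disproved the conjecture, using circles warped over
$2$-tori that are not flat \cite{KX}. It is true, however, for the two families
below, by work of Allen, Hernandez-Vazquez, Parise, Payne and Wang
\cite{AHPPW}. The coordinates $x,y,z$ range over $S^1=\R/2\pi\Z$, and all
warping functions are smooth and positive.

\smallskip
\noindent (i) \textit{Doubly Warped Products:}
\begin{equation}\label{doubly}
g_j=a_j^2(z)\,dx^2+b_j^2(z)\,dy^2+dz^2.
\end{equation}
\noindent (ii) \textit{Singly Warped Products:}
\begin{equation}\label{singly}
g_j=dx^2+dy^2+f_j^2(x,y)\,dz^2.
\end{equation}

Our purpose is to give a simpler proof of the two main theorems of
\cite{AHPPW}. As in that paper, uniform convergence means uniform convergence
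of the distance functions. The first theorem concerns family (i).

\begin{thm}\label{ThmDoubly}
Let $M_j=(\T^3,g_j)$ be doubly warped products with
\[
R_j\ge-\frac1j,\qquad \Diam(M_j)\le D_0,\qquad \MinA(M_j)\ge A_0>0.
\]
Then a subsequence converges to a flat torus in the uniform, GH and SWIF senses.
\end{thm}

This is the easier of the two, and our proof condenses the original one. We
complete a square in the scalar curvature formula and integrate once. An
explicit minimal torus replaces the Schoen-Yau existence theorem. The main
simplification is in the second theorem, which concerns family (ii).

\begin{thm}\label{ThmSingly}
Let $M_j=(\T^3,g_j)$ be singly warped products with
\[
R_j\ge-\frac1j,\qquad \Vol(M_j)\le V_0,\qquad \MinA(M_j)\ge A_0>0.
\]
Then a subsequence converges to a flat torus in the uniform, GH and SWIF senses.
\end{thm}

The proof in the corrected version of \cite{AHPPW} begins with integral
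estimates. It bounds $f_j$ in $L^p$ by the Moser-Trudinger inequality and proves
Sobolev convergence of $f_j$ and $\ln f_j$. It then obtains a pointwise lower
bound by slicing and a barrier argument. It ends with a convergence theorem of
Allen \cite{AllLp}, which in turn rests on a H\"older estimate for distances and
on the Volume Above Distance Below theorem of Allen, Perales and Sormani
\cite{APS}.

We prove the pointwise bound first, and this makes the $L^p$ and Sobolev
estimates unnecessary. Integrating the scalar curvature inequality against the
heat kernel shows that \emph{the ratio of the minimum of $f_j$ to its mean tends
to one} (Proposition \ref{heat}). Along a subsequence, this one fact gives both
$C^0$ convergence from below and $L^1$ convergence. The former bounds distances
from below. The latter bounds them from above, because moving a curve
horizontally has a cost that does not depend on $f_j$ (Lemma \ref{distance}). An
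affine homotopy then turns uniform convergence into SWIF convergence (Lemma
\ref{homotopy}).

Each step has precedents. The heat kernel inequality is the classical
monotonicity of supersolutions under the heat semigroup. Mean value inequalities
were used to bound conformal factors from below by Allen \cite{AllConf}, and
warping factors over the round sphere by Tian and Wang \cite{TW}. Kazaras and Xu
note that over a flat base Moser's Harnack inequality constrains the minimum of
the warping function \cite[Section 1.3]{KX}. What we need is such an inequality
with a constant tending to one. Combining a $C^0$ lower bound with integral
convergence, and averaging over a tube of curves, are ideas of Allen and Sormani
\cite{AS1,AS2}. Lemma \ref{homotopy} is the usual homotopy formula for currents
\cite[4.1.9]{Fed} applied to Kuratowski embeddings. Close relatives of it appear
in the appendices of \cite{HLS} and \cite{AB}, and in \cite{PS}.

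Two later results overlap with Theorem \ref{ThmSingly} without implying it. As
observed in \cite{APS}, the theorem of that paper can be applied once the
estimates of \cite{AHPPW} are known, but it gives neither uniform nor GH
convergence. Kazaras and Xu prove $W^{1,p}$ convergence, $p<2$, over general
bases, using the Moser-Trudinger and Brezis-Merle inequalities \cite{KX}. Their
examples show that this does not control distances.

Section \ref{sec:background} recalls the notions of convergence and compares
them. Theorem \ref{ThmDoubly} is proved in Section \ref{sec:doubly}, and Theorem
\ref{ThmSingly} in Section \ref{sec:singly}.

\section{Background}\label{sec:background}

Fix an orientation of $\T^3$. For Riemannian metrics $g,\hat g$ on $\T^3$ with
distance functions $d,\hat d$, put
\[
d_{unif}(d,\hat d)=\sup_{p,q\in\T^3}|d(p,q)-\hat d(p,q)|.
\]
The GH and SWIF distances between $M=(\T^3,g)$ and $\hat M=(\T^3,\hat g)$ are
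infima over all distance preserving maps $\varphi\colon M\to Z$ and
$\hat\varphi\colon\hat M\to Z$ into a common complete metric space. For $d_{GH}$
one takes the Hausdorff distance between the images. For the SWIF distance
$d_{\mathcal F}$ one takes the sum of the masses of integral currents $A,B$ in
$Z$ with $A+\partial B=\hat\varphi_\#[\hat M]-\varphi_\#[M]$, and minimizes over
$A,B$ as well \cite{SW}.

We use only the following basic facts about currents
\cite[Sections 2 and 3]{AK}, \cite{SW}. A compact oriented Riemannian
$k$-manifold $W$ defines an integral current $[W]$ with mass $\Vol(W)$ and
boundary $[\partial W]$. Pushing forward by an $L$-Lipschitz map preserves
integrality, commutes with $\partial$, and multiplies $k$-dimensional mass by at
most $L^k$.

\begin{lemma}\label{homotopy}
Suppose that $\hat g\le4g$, and let $\eta=d_{unif}(d,\hat d)$. Then
\[
d_{GH}(M,\hat M)\le\eta\qquad\text{and}\qquad
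d_{\mathcal F}(M,\hat M)\le25\,\eta\Vol(M).
\]
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Let $Z=C^0(\T^3)$ with the supremum norm. The maps
$\varphi(p)=d(p,\cdot)$ and $\hat\varphi(p)=\hat d(p,\cdot)$ preserve $d$ and
$\hat d$ respectively, and $\|\varphi(p)-\hat\varphi(p)\|\le\eta$. This proves
the first inequality.

Give $W=[0,\eta]\times\T^3$ the metric $dt^2+g$, and define $F\colon W\to Z$ by
\[
F(t,p)=\Big(1-\frac t\eta\Big)\varphi(p)+\frac t\eta\,\hat\varphi(p).
\]
Since $\hat d\le2d$, we have $\|F(t,p)-F(s,q)\|\le|t-s|+2d(p,q)$, so $F$ is
$\sqrt5$-Lipschitz. The current $B=F_\#[W]$ therefore has mass at most
$(\sqrt5)^4\Vol(W)=25\,\eta\Vol(M)$. Its boundary is
$\hat\varphi_\#[\hat M]-\varphi_\#[M]$, so we may take $A=0$.
\end{proof}

From now on $d_j$ and $d_\infty$ denote the distance functions of $M_j$ and of
the flat limit $M_\infty=(\T^3,g_\infty)$.

\section{Doubly Warped Products}\label{sec:doubly}

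In this section $g_j$ has the form \eqref{doubly} and satisfies the hypotheses
of Theorem \ref{ThmDoubly}. We set $\alpha_j=\ln a_j$ and $\beta_j=\ln b_j$.

\subsection{Scalar Curvature and Oscillation}

The curvature bound alone makes the warping functions almost constant.

\begin{lemma}\label{osc}
Both $\max\alpha_j-\min\alpha_j$ and $\max\beta_j-\min\beta_j$ are at most
$2\pi/\sqrt j$.
\end{lemma}

\begin{proof}
By the curvature formula for doubly warped products \cite[Section 4.2.4]{Pet},
\[
\frac1j\ge-R_j
=2\Big(\frac{a_j''}{a_j}+\frac{b_j''}{b_j}+\frac{a_j'b_j'}{a_jb_j}\Big)
=2(\alpha_j+\beta_j)''+(\alpha_j'+\beta_j')^2+(\alpha_j')^2+(\beta_j')^2.
\]
Integration over $S^1$ gives
$\int\big((\alpha_j')^2+(\beta_j')^2\big)dz\le2\pi/j$. By Cauchy-Schwarz,
$\int|\alpha_j'|\,dz$ and $\int|\beta_j'|\,dz$ are at most $2\pi/\sqrt j$.
\end{proof}

\subsection{The Diameter and MinA Conditions}

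The other two hypotheses bound the size of the warping functions. Let $z_j$ be a
point where $a_jb_j$ attains its minimum, and let $K=e^{2\pi}D_0/\pi$.

\begin{lemma}\label{size}
Both $a_j(z_j)$ and $b_j(z_j)$ lie in the interval $[A_0/(4\pi^2K),\,K]$.
\end{lemma}

\begin{proof}
Every curve from $(0,0,0)$ to $(\pi,0,0)$ has length at least $\pi\min a_j$.
Hence $\min a_j\le D_0/\pi$, and Lemma \ref{osc} gives $a_j\le K$. In the same
way $b_j\le K$.

The torus $\{z=z_j\}$ has mean curvature $(\alpha_j+\beta_j)'(z_j)=0$. Its area
$4\pi^2a_j(z_j)b_j(z_j)$ is therefore at least $A_0$, and the lower bounds
follow from the upper bounds.
\end{proof}

\subsection{Convergence to a Flat Torus}

\begin{proof}[Proof of Theorem \ref{ThmDoubly}]
By Lemma \ref{size} we may pass to a subsequence along which
$a_j(z_j)\to a_\infty>0$ and $b_j(z_j)\to b_\infty>0$. By Lemma \ref{osc},
$a_j\to a_\infty$ and $b_j\to b_\infty$ uniformly. So there are numbers
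$\lambda_j\ge1$ tending to $1$ such that the flat metric
$g_\infty=a_\infty^2dx^2+b_\infty^2dy^2+dz^2$ satisfies
$\lambda_j^{-2}g_\infty\le g_j\le\lambda_j^2g_\infty$. It follows that
\[
d_{unif}(d_j,d_\infty)\le(\lambda_j-1)\Diam(M_\infty)\to0,\qquad
\Vol(M_j)\le\lambda_j^3\Vol(M_\infty).
\]
For large $j$, Lemma \ref{homotopy} applies with $g=g_j$ and $\hat g=g_\infty$,
and gives GH and SWIF convergence.
\end{proof}

\section{Singly Warped Products}\label{sec:singly}

In this section $g_j$ has the form \eqref{singly} and satisfies the hypotheses
of Theorem \ref{ThmSingly}. The base $\T^2=S^1\times S^1$ carries the flat
metric $dx^2+dy^2$, with Laplacian $\Delta$ and area element $dA$. We set
\[
m_j=\min_{\T^2}f_j,\qquad \bar f_j=\frac1{4\pi^2}\int_{\T^2}f_j\,dA.
\]

\subsection{Scalar Curvature and $C^0$ Control from Below}

The scalar curvature of \eqref{singly} is $R_j=-2\Delta f_j/f_j$ \cite{DD}, so
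the curvature hypothesis reads
\begin{equation}\label{super}
\Delta f_j\le\frac1{2j}\,f_j.
\end{equation}
We will integrate this against the heat kernel of $\T^2$. By Poisson summation
it has the two expressions
\begin{equation}\label{kernel}
H_t(w)=\frac1{4\pi t}\sum_{n\in\Z^2}e^{-|w+2\pi n|^2/(4t)}
=\frac1{4\pi^2}\sum_{k\in\Z^2}e^{-|k|^2t}e^{ik\cdot w}.
\end{equation}
The first shows that $H_t$ is positive and is an approximate identity as
$t\to0$. The second shows that $\partial_tH_t=\Delta H_t$ and that
$\kappa(t):=4\pi^2\min H_t$ tends to $1$ as $t\to\infty$.

\begin{proposition}\label{heat}
As $j\to\infty$, we have $m_j/\bar f_j\to1$.
\end{proposition}

\begin{proof}
Fix $j$, choose $w_j$ with $f_j(w_j)=m_j$, and let
\[
u(t)=\int_{\T^2}H_t(w-w_j)f_j(w)\,dA(w),\qquad t>0.
\]
Integrating by parts, and then using \eqref{super} and $H_t>0$, we find
\[
u'(t)=\int_{\T^2}H_t(w-w_j)\,\Delta f_j(w)\,dA(w)\le\frac1{2j}\,u(t).
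\]
Since $u(t)\to m_j$ as $t\to0$, this gives $u(t)\le e^{t/(2j)}m_j$. On the other
hand $u(t)\ge\kappa(t)\bar f_j$, because $f_j>0$. Taking $t=\sqrt j$, we obtain
\[
1\ge\frac{m_j}{\bar f_j}\ge e^{-1/(2\sqrt j)}\,\kappa(\sqrt j)\longrightarrow1.
\qedhere
\]
\end{proof}

\subsection{The Volume and MinA Conditions}

These two hypotheses serve only to keep the mean of $f_j$ in a compact subset of
$(0,\infty)$.

\begin{lemma}\label{mean}
We have $A_0/(4\pi^2)\le\bar f_j\le V_0/(8\pi^3)$.
\end{lemma}

\begin{proof}
The upper bound holds because $\Vol(M_j)=8\pi^3\bar f_j$.

For the lower bound, let $\gamma$ be a shortest non-contractible loop in $\T^2$
for the conformal metric $f_j^2(dx^2+dy^2)$. Such a loop exists by the
Arzel\`a-Ascoli theorem and is a smooth closed geodesic. It is simple, since a
self-intersection would split it into two shorter loops, at least one of them
non-contractible.

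Let $\nu$ be a unit normal of $\gamma$ in the flat metric, and let
$k=\operatorname{div}_\gamma\nu$ be its curvature in that metric. The geodesic
equation in the conformal metric is $k+\partial_\nu\ln f_j=0$. The left side is
also the mean curvature of the embedded torus $\gamma\times S^1$ in $M_j$, so
this torus is minimal. Comparing $\gamma$ with the loop $S^1\times\{y\}$, we get
\[
A_0\le\Area(\gamma\times S^1)=2\pi\int_\gamma f_j\,ds
\le2\pi\int_{S^1}f_j(x,y)\,dx
\]
for every $y$, where $ds$ is flat arclength. Averaging over $y$ gives
$A_0\le4\pi^2\bar f_j$.
\end{proof}

\subsection{Distance Bounds from Above}

The next estimate holds for every pair of points, although it involves only an
$L^1$ norm.

\begin{lemma}\label{distance}
Let $f_\infty>0$ be a constant and let $g_\infty=dx^2+dy^2+f_\infty^2dz^2$. For
all $p,q\in\T^3$ and $0<r<\pi$,
\[
d_j(p,q)\le d_\infty(p,q)+2r+\frac1{r^2}\,\|f_j-f_\infty\|_{L^1(\T^2)}.
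\]
\end{lemma}

\begin{proof}
Let $(\sigma(s),z(s))\in\T^2\times S^1$, $0\le s\le1$, be a minimizing
$g_\infty$-geodesic from $p$ to $q$. Since $g_\infty$ is a product metric,
$z(s)$ is a minimizing geodesic of $S^1$, and so $|z'|\le\pi$.

For $v$ in the disc $B_r\subset\R^2$ of radius $r$ about the origin, consider
the translated curve $(\sigma(s)+v,z(s))$. Its $g_j$-speed is
\[
\sqrt{|\sigma'|^2+f_j^2(\sigma+v)\,|z'|^2}
\le\sqrt{|\sigma'|^2+f_\infty^2|z'|^2}+\pi\,|f_j(\sigma+v)-f_\infty|.
\]
Its endpoints are joined to $p$ and $q$ by segments on which $z$ is constant,
and each of these has $g_j$-length $|v|\le r$. Hence
\[
d_j(p,q)\le d_\infty(p,q)+2r+\pi\int_0^1|f_j(\sigma(s)+v)-f_\infty|\,ds.
\]
Now average over $v\in B_r$. For fixed $s$, the map $v\mapsto\sigma(s)+v$ from
$B_r$ to $\T^2$ is injective and preserves area. The average of the integrand is
therefore at most $(\pi r^2)^{-1}\|f_j-f_\infty\|_{L^1(\T^2)}$.
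\end{proof}

\subsection{Convergence to a Flat Torus}

\begin{proof}[Proof of Theorem \ref{ThmSingly}]
By Lemma \ref{mean} we may pass to a subsequence along which
$\bar f_j\to f_\infty\in(0,\infty)$. By Proposition \ref{heat},
$m_j\to f_\infty$ as well. Since $f_j-m_j\ge0$,
\[
\|f_j-f_\infty\|_{L^1(\T^2)}
\le4\pi^2\big(\bar f_j-m_j+|m_j-f_\infty|\big)\longrightarrow0.
\]
Let $g_\infty$ be the flat metric $dx^2+dy^2+f_\infty^2dz^2$, and let
$c_j=\min\{1,m_j/f_\infty\}$. Then $c_j\to1$ and $g_j\ge c_j^2g_\infty$, so
$d_j\ge c_jd_\infty$. Together with Lemma \ref{distance}, this gives
\[
-(1-c_j)\Diam(M_\infty)\le d_j-d_\infty
\le2r+\frac1{r^2}\,\|f_j-f_\infty\|_{L^1(\T^2)}
\]
on $\T^3\times\T^3$, for every $r\in(0,\pi)$. Letting $j\to\infty$ and then
$r\to0$ shows that $d_{unif}(d_j,d_\infty)\to0$.

Finally, $\Vol(M_j)\le V_0$, and $g_\infty\le4g_j$ for large $j$. Lemma
\ref{homotopy} with $g=g_j$ and $\hat g=g_\infty$ gives GH and SWIF convergence.
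\end{proof}

\begin{remark}
The volumes converge too, since $\Vol(M_j)=8\pi^3\bar f_j$. Also, outside Lemma
\ref{mean} the dimension of the base affects only constants and exponents. The
same proof therefore gives Theorem \ref{ThmSingly} for circles warped over the
flat torus $(S^1)^n$, for any $n$, if the $\MinA$ condition is replaced by a
positive lower bound on volume.
\end{remark}

\end{document}
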